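# The limits of the influence of the bulk density on the intergranular shielding and losses of superconducting ceramics

Claude

*Autonomous unpublished manuscript*

## Abstract

The influence of the bulk density on the intergranular response of a superconducting ceramic is studied in the Bean critical-state model, for arbitrary three-dimensional shape and microstructure. It is shown that adding material, with no contact weakened, can lower both the shielding and the loss peak temperature $T_m^J$. The loss of shielding has a universal limit. If the porous sample reaches a fraction $a$ of ideal shielding on the virgin curve, the denser one reaches at least $(1+a-\sqrt{1-a})/2\ge 3a/4$, and this bound is attained. In a steady AC field the best universal factor lies between 0.748 and 0.75. Bounds on $\chi'$ and on the position of the loss peak follow. They show that the halving of $\chi'$ reported for dense YBa$_2$Cu$_{2.99}$Fe$_{0.01}$O$_y$ requires degradation of the material, provided the porous sample had more than 31% of ideal shielding.

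## 1. Introduction

Measurements of the effect of the bulk density on YBaCuO ceramics point in both directions. Hot pressing raised the critical current density $J_c$ from 80 to 509 A/cm$^2$ in ref. [1], while high density is known to hinder oxygen uptake [2].

Nikogosyan, Sahakyan, Yeritsyan and Grigoryan [3] compared two YBa$_2$Cu$_{2.99}$Fe$_{0.01}$O$_y$ samples of about the same size, with densities 3.8 and 5.0 g/cm$^3$. In the denser sample $T_m^J$ fell from 88.8 K to below 78 K, and $|\chi'|$ at 78 K was halved. They suggested weaker pinning and oxygen deficiency as possible causes. Such an interpretation leaves open how much of the effect could come from the rearrangement of the screening currents alone.

Susceptibility data are usually analysed with the Bean model [4] and its granular versions [5,6], reviewed in [7]. Later analyses treat finite cylinders and flux creep [8,9]. These calculations prescribe the geometry and assume a homogeneous medium. The variational formulation [10,11] admits any three-dimensional structure, but the structure must be known before the response can be computed. I know of no earlier inequality comparing the shielding of two such samples of unknown structure.

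That an added link can impair a network is known as the Braess paradox [12]. For traffic with linear delays, Roughgarden and Tardos [13] bounded the damage by the factor 4/3. The closest mathematical result to the present one is due to Taylor, Hendrickx and Glineur [14]. For a convex function $f$, proximal steps of total length $\tau$ leave an error $f(x)-f(x_*)\le |x_0-x_*|^2/(4\tau)$. Their method of weighted convexity inequalities is adapted below. Their estimate requires a known initial state, whereas in an AC field that state is itself determined by the sample.

In this paper the loss of shielding on densification is bounded for both virgin and AC conditions, and the bounds are applied to the data of [3]. The work is theoretical and contains no new measurements.

## 2. Model

A sample is an arbitrary network of grains and contacts, or an inhomogeneous continuous medium. A current pattern $J$ is a vector in a real Hilbert space, normed so that $|J|^2/2$ is its magnetic plus kinetic energy. All mutual inductances, and hence demagnetization, are included. The diamagnetic moment along the applied field $h$ is linear in $J$ and is written $m=\langle e,J\rangle$, with $\mu_0=1$.

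The patterns that exceed no critical current form a closed convex set $K=-K$. It depends on temperature and is assumed independent of the field. Reversible London currents in the grains are unconstrained. Faraday's law and Bean's law read [10]

$$\frac{dJ}{dt}=\frac{dh}{dt}\,e-v,\qquad J\in K,\qquad \langle v,y-J\rangle\le0\quad\text{for all }y\in K, \tag{1}$$

where $v$ represents the voltages on the saturated contacts.

Without current limits, $m=|e|^2h$. Let $\chi_0$ be any common upper bound on $|e|^2$ for the samples compared. One may take the moment per unit field of a perfect diamagnet filling their common outline. Units are chosen so that $\chi_0$ and the field amplitude $h_0$ equal 1. If $|e|<1$, lengthen $e$ along an extra direction in which no current is admissible. This changes neither $J$ nor $m$, so $|e|=1$ from now on.

On a rising branch $h$ serves as time, and $J'=e-v$. For every initial state in $K$ there is a unique Lipschitz solution, and the distance between two solutions does not increase [15]. Taking $y=J(h\pm\varepsilon)$ in (1) gives $\langle v,J'\rangle=0$ almost everywhere. Therefore

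$$m'=|J'|^2\le1,\qquad \langle e,v\rangle=|v|^2\le1,\qquad |J'-e/2|=1/2. \tag{2}$$

Comparing the solutions $J(h+\varepsilon)$ and $J(h)$ shows that $|J'|$, and hence $m'$, is nonincreasing.

Two protocols are considered. On the *virgin curve* $h$ rises from 0 to 1, with $J(0)=0$. In the *steady AC state* $h$ rises from $-1$ to 1, with $J(-1)=-J(1)$. In both, the *shielding fraction* is $a=m(1)$. In the AC case it is the normalized wide-band susceptibility of [7].

The AC response is well defined, by standard arguments (cf. [16]). Let $Q$ be the evolution over a rising half cycle. The map $p\mapsto(p-Qp)/2$ is nonexpansive and preserves the bounded closed convex set $K\cap\{|p|\le1\}$. It therefore has a fixed point [17], and there $Qp=-p$.

If $J$ and $\tilde J$ are two periodic solutions, their distance is constant. By (1) this forces $\langle v,J-\tilde J\rangle=\langle\tilde v,J-\tilde J\rangle=0$. Both $v$ and $\tilde v$ are then normal to $K$ at both points, and so are orthogonal to both derivatives. Since $J'-\tilde J'=\tilde v-v$, it follows that $J'=\tilde J'$.

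A dense sample D is said to *contain* a porous sample P if every admissible pattern of P has an admissible counterpart in D with the same moment and no larger energy. Filling pores, adding contacts and raising critical currents all have this property.

In an effective-medium description [5,6], a pattern includes the grain magnetization $M$. Its energy is $\frac12\int B^2+\frac12\int\mu M^2/(1-\mu)$, where $B$ is its own field and $\mu$ is the effective permeability. So D contains P whenever its local $J_c$ is nowhere smaller and its $\mu$ is nowhere larger.

## 3. Results and discussions

Define

$$F(a)=\frac{1+a-\sqrt{1-a}}2 .$$

Let $F_*$ equal $F$ for $a\le15/16$, and equal the tangent $3a/2-9/16$ for $a>15/16$.

**Theorem 1.** *Let D contain P, at a given temperature and field amplitude.*

*(a) On the virgin curve, $a_D\ge F(a_P)\ge\frac34a_P$.*

*(b) In the steady AC state, $a_D\ge0.748\,a_P$ and $a_D\ge F_*(a_P)-0.01$.*

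*(c) In both protocols, every pair with $0<a_P<1$ and $F(a_P)\le a_D\le1$ occurs for some such samples.*

Thus (a) is exact, and the factor 0.748 in (b) cannot be raised above 0.75. Parts (a) and (b) are derived from one inequality.

**The basic inequality.** Let $k$ be the length of the rising branch: $k=1$ for the virgin curve and $k=2$ for the AC state. In either sample, (2) gives

$$\int|J'|^2dh=ka,\qquad k|J(1)|\le\int|J'|\,dh\le k\sqrt a .$$

Let $y$ be the counterpart in D of the state of P at $h=1$. Put $\delta=1-a_P$ and $w=e-y$. Then

$$\langle e,y\rangle=a_P,\qquad |y|^2\le a_P,\qquad \langle e,w\rangle=\delta,\qquad |w|^2\le\delta. \tag{3}$$

Nothing else about P will be used.

Now let $J$ be the current in D. A dot denotes differentiation with respect to $\sigma=1-h\in[0,k]$. Put $z=J-y$ and $g=-\langle e,z\rangle$, so that $g(0)=a_P-a_D$ and $\dot z=v-e$. From (1), $\langle v,z\rangle\ge0$. Together with (2) this gives

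$$\dot g=|\dot z|^2,\qquad g\le\langle z,\dot z\rangle. \tag{4}$$

Fix $\tau\in(0,k]$ and set $\rho=\tau+k\sigma$ and $W=(\tau-\sigma)/\rho$. Then $W(0)=1$, $W(\tau)=0$ and $\dot W=-(k+1)\tau/\rho^2<0$. Hence

$$g(0)=\int_0^\tau(-\dot Wg-W\dot g)\,d\sigma\le\int_0^\tau\left(-\dot W\langle z,\dot z\rangle-W|\dot z|^2\right)d\sigma .$$

With $z=\rho\psi$, the last integrand equals

$$\frac{d}{d\sigma}\left[\frac{(1-k)\tau+2k\sigma}{2}\,|\psi|^2\right]-(\tau-\sigma)\rho\,|\dot\psi|^2 .$$

For the rest of the branch, introduce $Z=z+\max(\sigma-\tau,0)\,e$. When $\sigma>\tau$ one has $\dot Z=v$, and by (2)

$$\langle Z,\dot Z\rangle=\langle z,v\rangle+(\sigma-\tau)|v|^2\ge(\sigma-\tau)|\dot Z|^2 .$$

Integrating this bounds $|z(\tau)|^2$ in terms of $|Z(k)|^2$. The result is

$$a_P-a_D\le\frac{|Z(k)|^2}{2(k+1)\tau}+\frac{(k-1)|Z(0)|^2}{2\tau}-S_1-S_2, \tag{5}$$

where

$$S_1=\int_0^\tau(\tau-\sigma)\rho\left|\frac{d}{d\sigma}\frac Z\rho\right|^2d\sigma,\qquad S_2=\frac1{(k+1)\tau}\int_\tau^k(\sigma-\tau)|\dot Z|^2d\sigma .$$

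The case $k=\tau=1$ is the continuous form of the estimate of [14].

**Proof of (a).** Here $Z(1)=w-\tau e$. By (3) and (5),

$$a_P-a_D\le\frac{\delta-2\tau\delta+\tau^2}{4\tau}.$$

The choice $\tau=\sqrt\delta$, or $\tau\to0$ if $\delta=0$, gives $a_D\ge F(a_P)$. Finally, $F(a)\ge3a/4$ because $\sqrt{1-a}\le1-a/2$. ∎

**Proof of (b).** Now $k=2$, and only the sum of the end values is known:

$$\Sigma=Z(0)+Z(2)=2w-\tau e .$$

Put

$$\varphi=Z-\frac{\min(\rho,3\tau)}{4\tau}\,\Sigma,\qquad u=\varphi(0)=-\varphi(2).$$

Replacing $Z$ by $\varphi$ leaves $S_1$ and $S_2$ unchanged. Substituting $Z(0)=\Sigma/4+u$ and $Z(2)=3\Sigma/4-u$ in (5) gives

$$a_P-a_D\le\frac{|\Sigma|^2}{8\tau}+R,\qquad R=\frac{2|u|^2}{3\tau}-S,\qquad S=S_1+S_2 . \tag{6}$$

It remains to show that $R$ is small. The weights in $S$ vanish at $\sigma=\tau$, so a window around this point is treated separately. For $0<\eta<\tau$ define

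$$\sigma_-=\tau-\eta,\qquad \sigma_+=\min(\tau+\eta,2),\qquad N=|\varphi(\sigma_+)-\varphi(\sigma_-)|,$$

$$r=\left(1-\frac{\eta}{2\tau}\right)^2,\qquad L_1=\ln\frac{3\tau}\eta,\qquad L_2=\ln\max\left(1,\frac{2-\tau}\eta\right).$$

Note that $\rho(\sigma_-)=3\tau-2\eta\le3\tau\sqrt r$, and that

$$\int_0^{\sigma_-}\frac{d\sigma}{(\tau-\sigma)\rho}=\frac1{3\tau}\ln\frac{3\tau-2\eta}{\eta}\le\frac{L_1}{3\tau}.$$

Apply the Cauchy–Schwarz inequality to the derivative of $\varphi/\rho$ on $[0,\sigma_-]$, and to that of $\varphi$ on $[\sigma_+,2]$. This gives

$$|\varphi(\sigma_-)-(3-2\eta/\tau)u|^2\le3\tau rL_1S_1,\qquad |\varphi(\sigma_+)+u|^2\le3\tau L_2S_2 .$$

Since $4-2\eta/\tau=4\sqrt r$, it follows that

$$4\sqrt r\,|u|\le N+\sqrt{3\tau S\,(rL_1+L_2)} .$$

Suppose that $\Gamma=8r-rL_1-L_2$ is positive. A further use of Cauchy–Schwarz gives $16r|u|^2\le8r\,(N^2/\Gamma+3\tau S)$, that is,

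$$R\le\frac{N^2}{3\tau\Gamma}. \tag{7}$$

*First bound.* One may assume $a_D\le3a_P/4$. Take $\tau=2$ and $\eta=0.006$. Then $\Sigma=-2y$, $\dot\varphi=\dot z+y/2$, and

$$\Gamma=0.9985^2\,(8-\ln1000)>1.088,\qquad N\le\sqrt{2a_D\eta}+\tfrac12\eta|y|\le0.098\sqrt{a_P}.$$

Hence $R\le0.0015\,a_P$. Since $|\Sigma|^2/(8\tau)=|y|^2/4$, inequality (6) gives $a_P-a_D\le0.2515\,a_P$.

*Second bound.* Take $\tau=\max(2\sqrt\delta,\,1/2)$ and $\eta=0.05$. For $\sigma>\tau$, $|\dot\varphi|=|v|\le1$. For $\sigma<\tau$, (2) and (3) give

$$|\dot\varphi|=|(\dot z+e/2)-w/\tau|\le\tfrac12+\tfrac12 .$$

Thus $N\le0.1$. From $r\ge1-\eta/\tau$ and $\ln30\le L_1<8$,

$$\tau\Gamma\ge\tau(8-L_1-L_2)-0.05\,(8-\ln30).$$

The subtracted term is below 0.23. For $\tau\ge1.95$ the first term exceeds 6. For $1/2\le\tau\le1.95$ it equals $\tau[8-\ln(1200\,\tau(2-\tau))]$. The derivative of this expression is at least $7-\ln1200+1/3>0$, and its value at $\tau=1/2$ exceeds 0.59.

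So $\tau\Gamma>0.36$, and (7) gives $R<0.01$. By (3) and (6),

$$a_P-a_D\le\frac{\delta}{2\tau}-\frac\delta2+\frac\tau8+0.01=a_P-F_*(a_P)+0.01 .\qquad∎$$

**Proof of (c).** Take two rings with unit self-inductances and mutual inductance $\cos\gamma$. Let their areas projected along the field be $A_1=\sin\alpha$ and $A_2=\sin(\alpha-\gamma)$, where $0<\alpha<\pi/2$ and $0<\gamma\le\pi/2$.

Thin rings in nonparallel planes realize these values, up to units. Their distance and wire radius set the coupling, and the field direction sets $A_2/A_1$. The pair has

$$|e|^2=\frac{A_1^2-2A_1A_2\cos\gamma+A_2^2}{\sin^2\gamma}=1 .$$

Ring 1 has a weak link with critical current $\sin\alpha$, and ring 2 has no weak link. Let P be ring 1 alone. Its current is $h\sin\alpha$ for $|h|\le1$, so $a_P=\sin^2\alpha$.

Let D be the pair. Flux conservation in ring 2 gives $I_2=A_2h-I_1\cos\gamma$, and therefore

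$$m=h\sin^2(\alpha-\gamma)+I_1\sin\gamma\cos(\alpha-\gamma).$$

While the link is subcritical, $I_1'=\cos(\alpha-\gamma)/\sin\gamma$ and $m'=1$. In both protocols the link saturates after the fraction

$$\lambda=\frac{\sin\alpha\sin\gamma}{\cos(\alpha-\gamma)}\le1$$

of the branch. Afterwards $m'=\sin^2(\alpha-\gamma)$. Hence

$$a_D=1-(1-\lambda)\cos^2(\alpha-\gamma)=1-\tfrac12\cos\alpha\,[\cos\alpha+\cos(\alpha-2\gamma)].$$

As $\gamma$ runs from $\alpha/2$ to $\pi/2$, this runs from $F(a_P)$ to 1. ∎

A lock-in amplifier measures the first harmonic of the moment. Write $s=-\chi'/\chi_0$ and $q=\chi''/\chi_0$, with all susceptibilities expressed as moment per unit field.

**Theorem 2.** *If D contains P, then in a sinusoidal field*

$$s_D\ge0.748\,s_P-0.075, \tag{8}$$

$$F_*(a_P)\le0.51+\tfrac12\sqrt{1-\pi q_D}. \tag{9}$$

*In particular, a loss peak of D of height $q_D\ge0.2$ cannot lie at a temperature where $a_P\ge0.92$.*

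**Proof.** Integration by parts over the rising half cycle gives

$$s=\frac2\pi\int_{-1}^1m'\sqrt{1-h^2}\,dh,\qquad q=-\frac2\pi\int_{-1}^1h\,m'\,dh .$$

The slope $m'$ is nonincreasing and lies in $[0,1]$. It is therefore an average, over some probability distribution of $\lambda\in[0,1]$, of steps equal to 1 for $h<2\lambda-1$ and to 0 afterwards. This is a decomposition of the familiar Preisach type [18], needed here at one amplitude only. With a bar denoting the average,

$$a=\overline\lambda,\qquad s=\overline{G(\lambda)},\qquad q=\frac4\pi\,\overline{\lambda(1-\lambda)}, \tag{10}$$

where $G=(\theta-\sin\theta\cos\theta)/\pi$ and $\cos\theta=1-2\lambda$.

The function $G-1.075\lambda$ is nonpositive at both ends of $[0,1]$. Since $dG/d\lambda=(4/\pi)\sin\theta$, its only interior maximum is at $\theta\approx2.136$. There $G<0.8245$ and $1.075\lambda>0.8250$. Thus $G\le1.075\lambda$ everywhere. The symmetry $G(1-\lambda)=1-G(\lambda)$ supplies a lower bound, and averaging gives

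$$1.075\,a-0.075\le s\le1.075\,a .$$

Together with $a_D\ge0.748\,a_P$, this proves (8).

By concavity, $q\le(4/\pi)a(1-a)$, so $a_D\le\frac12(1+\sqrt{1-\pi q_D})$. The second bound of Theorem 1(b) now gives (9). For $q_D\ge0.2$ the right side of (9) is below 0.815, whereas $F_*(0.92)>0.818$. ∎

**Both anomalies can occur without degradation.** In the two-ring example the loss is largest at amplitude 2 for P and at amplitude $2\lambda$ for D. At a fixed amplitude, the peak of D therefore needs a critical current $1/\lambda$ times larger, and hence a lower temperature.

For $\alpha=60^\circ$ and $\gamma=30^\circ$ one has $\lambda=1/2$. By (10), adding the second ring lowers $s$ at unit amplitude from 3/4 to 5/8 and leaves the peak height at $3/(4\pi)$. If the critical current is proportional to $T_c-T$, the distance $T_c-T_m^J$ doubles. As $\gamma\to0$ the factor $1/\lambda$ grows without limit.

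The signs of the two effects found in [3] thus do not prove degradation unless something more is assumed about the structure. It is not claimed that real ceramics approach this extreme geometry.

**Flux creep.** The bound on $a$ changes little when Bean's law is rounded. Consider a finite network with contact law $|V|\propto|I|^n$, in a steady state with $J(-1)=-J(1)$ under a triangular field. Then $v=\nabla U(J)$, where $U\ge0$ is even, convex and homogeneous of degree $n+1$. Containment now also requires that the counterpart pattern have no larger $U$.

Here $(m-U)'=|J'|^2$, so again $\int|J'|^2dh=2a$, and $|J'|$ is again nonincreasing. By convexity, (4) holds with

$$g=[\langle e,y\rangle-U_D(y)]-[m-U_D(J)].$$

The proof of the first bound in Theorem 1(b) uses only these facts. It gives $g(0)\le0.2515\,a_P$ whenever $a_D\le3a_P/4$.

Also $g(0)\ge a_P-U_P-a_D$, where $U_P$ is evaluated in P at $h=1$. In that state $|J|^2\le a_P$ and $|J'|^2\le a_P$, so Euler's identity gives $(n+1)U_P=\langle e-J',J\rangle\le2a_P$. Therefore

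$$a_D\ge\left(0.748-\frac2{n+1}\right)a_P. \tag{11}$$

The factor in (11) exceeds 1/2 for $n\ge8$.

**Comparison with experiment.** In [3] the dense sample #5 and the porous sample #6 had $s_D\approx s_P/2$ at 78 K. By (8), this ratio is compatible with containment only if $s_P\le0.075/0.248<0.303$.

The susceptibility in [3] is in arbitrary units, so $s_P$ cannot be read from the data. However, a long homogeneous Bean cylinder has $s\ge5/16>0.31$ already at its loss peak, and more at lower temperatures [5]. The peak of #6 lies almost 11 K above 78 K, so $s_P$ is expected to be well above the threshold. If it is, #5 does not contain #6. Within the model, its intergranular $J_c$ or its grain diamagnetism must then be weaker somewhere, whatever the arrangement of the pores.

The weakening can also be bounded. Suppose that D contains P after all critical currents of P are multiplied by $\kappa\le1$. Then (3) holds with $\kappa a_P$ in place of $a_P$, and (8) becomes $s_D\ge0.748\,\kappa s_P-0.075$. For $s_D=s_P/2$ this gives

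$$\kappa\le\frac{0.5+0.075/s_P}{0.748}.$$

For example, suppose $s_P\ge0.8$ and the grain diamagnetism of #5 is no weaker. Then its local $J_c$ must somewhere be more than 20% below that of #6. The argument does not distinguish oxygen deficiency from weaker pinning, and it does not cover a field-dependent $J_c$.

## 4. Conclusion

The following results hold in the Bean model for ceramics of arbitrary shape and microstructure.

1. Adding superconducting material, with no contact weakened, can lower both the shielding and $T_m^J$.

2. On the virgin curve the exact limit is $a_D\ge(1+a_P-\sqrt{1-a_P})/2$. At most one quarter of the shielding can be lost.

3. In the steady AC state the best universal factor lies between 0.748 and 0.75. Its exact value is not determined here. With power-law creep and a triangular field, the factor is at least $0.748-2/(n+1)$.

4. The measured susceptibilities obey $|\chi'_D|\ge0.748\,|\chi'_P|-0.075\,\chi_0$. A loss peak of height at least $0.2\chi_0$ cannot move to temperatures where the porous sample has 92% or more of ideal shielding. These two bounds are not claimed to be optimal.

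5. The halving of $\chi'$ found in [3] implies local degradation of the denser sample, provided the porous one had more than 31% of ideal shielding. One calibrated measurement would check this condition.
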